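\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\oN}{\overline{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
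\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title[Local minimizers for an arbitrary surface tension]{Volume-constraint local minimizers in a half-space or a convex cone for an arbitrary convex surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the volume-constraint local minimizers of the capillary free energy in a half-space for every convex surface tension, crystalline ones included, in all dimensions and in the whole range of partial wetting. They are the Winterbottom shapes and the Wulff shapes detached from the wall. Under the anisotropic form of the condition $|\kk|\le1$ of Xia and Zhang, the classification extends to all convex cones, and the drop may reach the edges. For the Euclidean tension and cones containing a line, we remove this condition as well.
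\end{abstract}

\maketitle

\section{Introduction}

A small drop or crystal in a container $\Om\subset\R^n$, $n\ge2$, takes a shape that balances surface tension against adhesion to the wall. In the absence of gravity, the \emph{free energy} of the region $E\subset\Om$ that it occupies is
\begin{equation}\label{energy}
\cF(E)=\int_{\p^*E\cap\Om}\Phi(\nu_E)\rd\cH^{n-1}-\int_{\p^*E\cap\p\Om}\beta\rd\cH^{n-1}.
\end{equation}
Here $\beta$ is the adhesion coefficient, and the \emph{surface tension} $\Phi:\R^n\to[0,\infty)$ is convex, positively one-homogeneous and positive away from the origin. We assume nothing else on $\Phi$. Thus the \emph{Wulff shape}
\[
\cW=\{\xi\in\R^n:\ip{\xi}{\nu}\le\Phi(\nu)\text{ for all }\nu\}
\]
is an arbitrary convex body with the origin in its interior. It is a ball for a liquid and typically a polytope for a crystal.

Throughout, $\Om$ is a non-empty open convex cone, $\oN$ is its outer unit normal, defined almost everywhere on $\p\Om$, and
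\[
\beta=\ip{\kk}{\oN}\quad\text{for a fixed vector }\kk\in\R^n.
\]
This covers the half-space $\R^n_+=\{x_n>0\}$ with constant $\beta$. It also covers the \emph{wedge-shaped domains}, bounded by $L\le n$ hyperplanes with linearly independent normals, with an arbitrary constant $\beta_i$ on each wall. We set
\[
K=\cW+\kk,\qquad \V=\overline\Om\cap(-\overline\Om),
\]
so that $\V$ is the largest linear subspace in $\overline\Om$. If $K$ meets $\Om$, the dilates of $K\cap\Om$ are global minimizers of $\cF$ under volume constraint, see Winterbottom \cite{Win67}, Lions-Pacella \cite{LP90} and Cabr\'e, Ros-Oton and Serra \cite{CRS16}. We are concerned with local minimizers. Let $\cA$ be the class of subsets of $\Om$ with finite volume and finite perimeter, identified up to null sets.

\begin{definition}\label{def-min}
A set $E\in\cA$ with $|E|>0$ is a \emph{local minimizer} (of $\cF$ under volume constraint) if there is $\delta>0$ such that $\cF(E)\le\cF(G)$ for all $G\in\cA$ with $|G|=|E|$ and $|G\Delta E|<\delta$.
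\end{definition}

For the Euclidean tension and $|\beta|<1$, Xia-Zhang \cite{XZ21} proved that local minimizers in a half-space or a ball have spherical or flat interfaces. They built on the work of Sternberg-Zumbrun \cite{SZ98}, Wang-Xia \cite{WX19} and Souam \cite{Sou21}. They also treated wedge-shaped domains, under two hypotheses: $|\kk|\le1$ (with $\kk\perp\V$), and $\overline E$ is disjoint from the edges. Their proof rests on the boundary regularity theory of De Philippis-Maggi \cite{DPM15}.

For smooth elliptic tensions, smooth stable hypersurfaces were classified by Guo-Xia \cite{GX23} in a half-space, and by Rosales \cite{Ros23} in convex cones in the free boundary case, away from the singular part of the wall. The Euclidean case of the latter result is due to Ritor\'e-Rosales \cite{RR04}. Alexandrov-type theorems for smooth hypersurfaces in a wedge with two walls were proved by Jia-Wang-Xia-Zhang \cite{JWXZ22} and Ma-Ma-Yang \cite{MMY24}. They assume $K\cap\V\neq\emptyset$, which is the anisotropic form of $|\kk|\le1$. Among sets of finite perimeter, De Rosa-Neumayer-Resende \cite{DNR25} characterized the critical points in a half-space for the Euclidean tension with $-\frac12<\beta\le0$, and for elliptic tensions with $\beta\le0$ under additional measure-theoretic hypotheses.

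For a general convex tension neither a regularity theory nor a second variation formula is available. In the absence of a container, Delgadino-Maggi-Mihaila-Neumayer \cite{DMMN17} and Santilli \cite{San26} proved that almost critical points of smooth approximating tensions converge to unions of Wulff shapes. It is asked in \cite{DMMN17} whether a given critical point admits such an approximation.

Our first result extends the half-space theorem of \cite{XZ21} to every convex tension.

\begin{theorem}\label{thm-half}
Let $\Om=\R^n_+$ and $-\Phi(-e_n)<\beta<\Phi(e_n)$. A set $E$ is a local minimizer if and only if, for some $r>0$, either
\[
E=\big(y+r(\cW-\beta e_n)\big)\cap\R^n_+\quad\text{with }y\in\p\R^n_+,
\]
or $E=y+r\cW$ lies in $\R^n_+$ at positive distance from $\p\R^n_+$.
\end{theorem}

This is a special case of the next theorem, in which $E$ may touch any part of $\p\Om$ and is not assumed to be bounded. For $y\in\overline\Om$, let $T_y=\bigcup_{s>0}s(\Om-y)$ be the open tangent cone.

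\begin{theorem}\label{thm-cone}
Let $\Om$ be any open convex cone and $\Phi$ any convex surface tension.
\begin{enumerate}
\item[(i)] Suppose that $K$ meets both $\Om$ and $\V$. Then every local minimizer has the form
\begin{equation}\label{drop}
E=y+r(K\cap T_y),\quad\text{where }y\in\overline\Om\text{ and }y+r'(K\cap T_y)\subset\overline\Om\text{ for some }r'>r>0.
\end{equation}
In particular $E=(y+rK)\cap\Om$. If $\V$ meets $\Int K$, every such set is a local minimizer.
\item[(ii)] Suppose that $K$ meets $\overline\Om$ but not $\Om$. Then $\cF\ge0$, and the local minimizers are exactly the sets of positive volume and zero energy.
\item[(iii)] Suppose that $K\cap\overline\Om=\emptyset$. If every ray of $\Om$ from the origin meets $-K$, the local minimizers are exactly the dilates of the concave meniscus $Z=\Om\setminus\bigcup_{t\ge1}(-tK)$, and $\cF(Z)<0$. Otherwise there is no local minimizer.
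\end{enumerate}
\end{theorem}

Parts (i) and (ii) cover the whole range $K\cap\V\ne\emptyset$. The only case not listed is that in which $K$ meets $\Om$ but not $\V$, as happens for a liquid bridge between two walls. We settle it for the Euclidean tension when $\V\neq\{0\}$.

\begin{theorem}\label{thm-wedge}
Let $\Phi(\nu)=|\nu|$, let $\overline\Om$ contain a line, and let $\kk$ be arbitrary. Then every local minimizer has the form $E=B_r(y+r\kk)\cap\Om$, and Young's law holds: $\ip{y}{\oN}=0$ almost everywhere on $\p^*E\cap\p\Om$.
\end{theorem}

Thus the hypothesis on the edges can always be dropped from the wedge theorem of \cite{XZ21}, provided that flat interfaces are allowed when $|\kk|=1$ (Remark \ref{rem-flat}). Both hypotheses can be dropped when $L<n$, for instance in a dihedral wedge in $\R^3$. We do not know whether Theorem \ref{thm-wedge} extends to all tensions and all convex cones when $K\cap\Om\neq\emptyset=K\cap\V$. Our arguments use dilations, and they give nothing new in a ball.

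We now describe the proof of Theorem \ref{thm-cone}(i). First, Ekeland's principle approximates $E$ by sets that are outward minimizing for smooth tensions. Second, we bound the inradius of such sets from below by a Heintze-Karcher-type inequality which does not involve the ellipticity constants, see Proposition \ref{prop-HK}. In the limit, $E$ contains a truncated Wulff shape of the critical radius. Third, we inflate this shape and compare energies to second order, which forces it to fill $E$.

Several ingredients come from earlier work. Approximation by smooth tensions is the point of view of \cite{DMMN17,San26}, and the translation of $\cW$ by $\kk$ is used in \cite{JWXZ22,MMY24}. The idea of deriving a differential inequality for the distance function directly from minimality goes back to Caffarelli-C\'ordoba \cite{CC93}. Sharp versions for isoperimetric sets are due to Antonelli-Pasqualetto-Pozzetta-Semola \cite{APPS22}. The proof of Theorem \ref{thm-wedge} combines Brock's continuous symmetrization \cite{Bro00} with Wente's deformation by parallel sets \cite{Wen91}.

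Section \ref{Sec2} collects comparison inequalities and the known results that we need. Section \ref{Sec3} contains the Heintze-Karcher-type inequality. Theorems \ref{thm-half} and \ref{thm-cone} are proved in Section \ref{Sec4}, and Theorem \ref{thm-wedge} in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

\subsection{Notation}
We write $B_r(x)$ for open Euclidean balls, $\chi_E$ for the indicator function, $\p^*E$ for the reduced boundary, $\nu_E$ for the outer unit normal and $P(E;U)$ for the perimeter in $U$, as in \cite{Mag12}. Surface integrals are taken with respect to $\cH^{n-1}$. The letters $c,C$ denote positive constants that may change from line to line.

Let $h=\Phi+\ip{\kk}{\cdot}$ be the support function of $K$. It may change sign, but $h(\nu)+h(-\nu)\ge0$. Since $\int_{\p^*G}\ip{\kk}{\nu_G}=0$, we have
\begin{equation}\label{Fh}
\cF(G)=\int_{\p^*G\cap\Om}h(\nu_G),\qquad G\in\cA.
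\end{equation}
The divergence theorem for the position vector gives $\cF(K\cap\Om)=n|K\cap\Om|$. Adding a vector of $\V$ to $\kk$ does not change $\cF$.

\subsection{Sets of finite perimeter}
Up to null sets, $\p^*(E\cup G)$ and $\p^*(E\cap G)$ together consist of $\p^*E$ and $\p^*G$, with the same normals and counted with multiplicity, except that the part where $\nu_E=-\nu_G$ is discarded \cite[Theorem 16.3]{Mag12}. Hence
\begin{equation}\label{submod}
\cF(E\cup G)+\cF(E\cap G)\le\cF(E)+\cF(G).
\end{equation}
For an open set $O$ and a Borel field $z:O\to K$, put
\[
\cG_z(G)=\int_{O\cap\Om\cap\p^*G}\big(h(\nu_G)-\ip{z}{\nu_G}\big).
\]
The integrand is non-negative, so for the same reason
\begin{equation}\label{Gz}
\cG_z(S)=0\quad\Longrightarrow\quad\cG_z(E\cup S)\le\cG_z(E)\ \text{ and }\ \cG_z(E\cap S)\le\cG_z(E).
\end{equation}

\begin{lemma}\label{lem-comp}
Let $E\in\cA$, let $z:O\to K$ be Lipschitz, and let $S$ have finite perimeter in $O$, with $\cG_z(S)=0$.
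\begin{enumerate}
\item[(a)] If $D=(O\cap\Om\cap S)\setminus E\Subset O$ and $\ip{z}{\oN}\ge0$ on $O\cap\p\Om$, then $\cF(E\cup D)\le\cF(E)+\int_D\Div z$.
\item[(b)] If $D=(O\cap E)\setminus S\Subset O$ and $\ip{z}{\oN}\le0$ on $O\cap\p\Om$, then $\cF(E\setminus D)\le\cF(E)-\int_D\Div z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\chi_{E\cup D}=\chi_E+\chi_D$, and the divergence theorem on $D$ gives
\[
\cF(E\cup D)-\cF(E)=\cG_z(E\cup S)-\cG_z(E)+\int_D\Div z-\int_{\p^*D\cap\p\Om}\ip{z}{\oN}.
\]
Now use \eqref{Gz}. Case (b) is the same, with $\chi_{E\setminus D}=\chi_E-\chi_D$.
\end{proof}

Suppose $K\cap\overline\Om\ne\emptyset$. The support function of $K\cap\overline\Om$ is at most $h$, and it is non-positive at $\oN$. The Wulff inequality \cite[Theorem 20.8]{Mag12} for this convex set therefore gives
\begin{equation}\label{wulff}
\cF(G)\ge n|K\cap\Om|^{\frac1n}|G|^{\frac{n-1}n},\qquad G\in\cA.
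\end{equation}
We shall also use
\begin{equation}\label{iso}
c|G|^{\frac{n-1}n}\le P(G)\le CP(G;\Om),\qquad G\in\cA.
\end{equation}
The second inequality follows from $\int_{\p^*G}\ip{e}{\nu_G}=0$ for a fixed $e\in\Om$, because $-\ip{e}{\oN}\ge\dist(e,\p\Om)$.

\subsection{Local minimizers}
Let $E$ be a local minimizer. If $|G\Delta E|$ is small and $s=(|E|/|G|)^{1/n}$, then $sG$ is a competitor in Definition \ref{def-min}. So, after decreasing $\delta$,
\begin{equation}\label{scale}
\cF(G)\ge\cF(E)\big(|G|/|E|\big)^{\frac{n-1}n}\qquad\text{for all }G\in\cA\text{ with }|G\Delta E|\le\delta.
\end{equation}
If $\cF(E)>0$, we may dilate $E$ so that $\cF(E)=n|E|$, and we then call $E$ \emph{normalized}. In that case, for $|G\Delta E|\le\delta$,
\begin{equation}\label{norm}
\cF(G)\ge n|E|^{\frac1n}|G|^{\frac{n-1}n}\ge\cF(E)+(n-1)(|G|-|E|)-C(|G|-|E|)^2.
\end{equation}

\subsection{Interior regularity and symmetrization}\label{Sec-known}
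The following two results are used only in Section \ref{Sec5}.

Suppose that $P(E;\Om)\le P(G;\Om)+C|G\Delta E|$ whenever $G\Delta E$ is compactly contained in a small ball inside $\Om$. Then $E$ has an open representative for which $M=\p E\cap\Om$ is the union of the $C^1$ hypersurface $\reg M=\p^*E\cap\Om$ and a relatively closed set $\sing M$ with $\cH^{n-2}(\sing M)=0$. Locally, $\cH^{n-1}(M\cap B_r(x))\le Cr^{n-1}$. See \cite[Theorems 21.11 and 28.1]{Mag12}. If $E$ is stationary under volume constraint, $\reg M$ is analytic and has constant mean curvature. A point of $M$ touched by a ball disjoint from $E$ is regular, because a minimizing cone contained in a half-space is a half-space \cite[Theorem 15.5]{Giu84}.

Brock's continuous Steiner symmetrization \cite{Bro00} associates with a set $G$ of finite volume and perimeter a family $G^t$, $t\ge0$, such that $P(G^t)\le P(G)$ and $|G^t\Delta G|\to0$ as $t\to0$. It acts separately on each line parallel to $e_n$ and preserves the measure of each section. On a finite union of intervals, it keeps their lengths and multiplies their midpoints by $e^{-t}$, as long as their closures remain disjoint.

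\section{Heintze-Karcher-type inequality for outward minimizing sets}\label{Sec3}

In this section $0\in\Int K$, and $\p K$ is smooth with positive curvature. Let $\gamma(x)=\min\{t\ge0:x\in tK\}$. Both $h$ and $\gamma$ are smooth away from the origin, and
\begin{equation}\label{dual}
h(\nabla\gamma)=1,\qquad\nabla h(\nabla\gamma(x))=\frac{x}{\gamma(x)},\qquad\tr\big(\nabla^2h(\nabla\gamma)\nabla^2\gamma\big)=\frac{n-1}{\gamma}.
\end{equation}
The last identity is the divergence of the second.

\begin{definition}
Let $\lambda>0$. A set $E\in\cA$ is \emph{outward $\lambda$-minimizing} if $\cF(G)\ge\cF(E)+\lambda|G\setminus E|$ for all $G\in\cA$ with $G\supset E$ and $|G\setminus E|$ sufficiently small.
\end{definition}

\begin{proposition}\label{prop-HK}
Let $E$ be outward $\lambda$-minimizing, $R=(n-1)/\lambda$ and $0<t<R$. Then either $E$ contains $(y+tK)\cap\Om$, up to a null set, for some $y\in\Om$, or
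\begin{equation}\label{HK}
n|E|\le R\big(1-(1-t/R)^n\big)\,\cF(E).
\end{equation}
\end{proposition}

We fix such a set $E$ and consider the non-empty closed set
\[
A=\{a\in\overline\Om:|(B_r(a)\cap\Om)\setminus E|>0\text{ for all }r>0\}.
\]
For $a\in A$, put $D_r=(B_r(a)\cap\Om)\setminus E$ and $m(r)=|D_r|$. For almost every small $r$, the inequality $\cF(E\cup D_r)\ge\cF(E)$ gives $P(E;B_r(a)\cap\Om)\le Cm'(r)$. Hence $cm^{(n-1)/n}\le P(D_r;\Om)\le Cm'$ by \eqref{iso}. After integration,
\begin{equation}\label{density}
|(B_r(a)\cap\Om)\setminus E|\ge cr^n\qquad\text{for all }a\in A,\ 0<r<r_0.
\end{equation}
By Lebesgue's density theorem, we may thus assume that $E$ is the open set $\Om\setminus A$.

Let $\mathcal T$ be the class of non-negative Lipschitz functions on $\overline\Om$ that belong to $W^{1,1}(\Om)$ and vanish on $A$. We first approximate $E$ from inside, in the spirit of \cite{Sch15}.

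\begin{lemma}[cut-off functions]\label{lem-cut}
There are $\varphi_\ep\in\mathcal T$ with $\varphi_\ep\to\chi_E$ in $L^1(\Om)$ and $\limsup_{\ep\to0}\int_\Om h(-\nabla\varphi_\ep)\le\cF(E)$.
\end{lemma}

\begin{proof}
Let $\rho_\ep$ be the standard mollifier and $w_\ep=\rho_\ep*\chi_\Om$. Since $x+\Om\subset\Om$ for $x\in\overline\Om$, we have $w_\ep\ge c$ on $\overline\Om$. The functions $u_\ep=(\rho_\ep*\chi_E)/w_\ep$ are Lipschitz on $\overline\Om$ and converge to $\chi_E$ in $L^1(\Om)$. By \eqref{density}, $u_\ep\le b$ on $A$, for a constant $b\in(0,1)$ independent of $\ep<r_0$.

Write $\varrho=\dist(\cdot,\p\Om)$. On $\{\varrho>\ep\}$ we have $w_\ep=1$, so $\int_{\Om\cap\{\varrho>\ep\}}h(-\nabla u_\ep)\le\cF(E)$ by Jensen's inequality. For any $x\in\Om$, with $U=B_\ep(x)\cap\Om$,
\[
|\nabla u_\ep(x)|\le\frac{C}{\ep^{n+1}}\int_U|\chi_E-u_\ep(x)|\le\frac{C}{\ep^{n+1}}\min\{|U\cap E|,|U\setminus E|\}\le\frac C{\ep^n}P(E;U).
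\]
The last step is the $L^1$ Poincar\'e inequality on a convex set, whose constant is bounded by the diameter \cite{AD04}. Therefore
\[
\int_{\Om\cap\{\varrho\le\ep\}}|\nabla u_\ep|\le CP(E;\Om\cap\{\varrho<2\ep\})\to0,
\]
and $\limsup\int_\Om h(-\nabla u_\ep)\le\cF(E)$.

Set $\varphi_\ep=(u_\ep-b)^+/(1-b)$. Then
\[
\int_\Om h(-\nabla u_\ep)=(1-b)\int_\Om h(-\nabla\varphi_\ep)+\int_\Om h(-\nabla\min\{u_\ep,b\}).
\]
By lower semicontinuity, the lower limit of the last integral is at least $b\cF(E)$. The lemma follows.
\end{proof}

The next lemma expresses the mean curvature inequality and Young's inequality at once. It is valid at every point of $A$, including those on the edges of $\Om$.

\begin{lemma}\label{lem-visc}
Let $\psi$ be smooth near $a\in A$, with $\psi(a)=0$, $\nabla\psi(a)\ne0$ and $\psi\le0$ on $A$ near $a$. Put $z=\nabla h(-\nabla\psi)$. If $a-sz(a)\in\Om$ for some $s>0$, then $\Div z(a)\ge\lambda$.
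\end{lemma}

\begin{proof}
Suppose $\Div z(a)<\lambda$. Subtract a small multiple of $|x-a|^2$ from $\psi$. We then find a ball $O$ centered at $a$ such that $\psi<0$ on $(A\cap\overline O)\setminus\{a\}$, while $\nabla\psi\neq0$, $\Div z<\lambda$ and $x-sz(x)\in\Om$ on $\overline O$. The last property gives $\ip z\oN>0$ on $O\cap\p\Om$.

For small $\sigma>0$, let $S=O\cap\{\psi>-\sigma\}$. Then $\cG_z(S)=0$, and $D=S\cap\Om\cap A$ is compactly contained in $O$ and has small positive volume. Lemma \ref{lem-comp}(a) gives $\cF(E\cup D)<\cF(E)+\lambda|D|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-HK}]
Let $d(y)=\min_{a\in A}\gamma(a-y)$. If the first alternative fails, then $0<d<t$ on $E$. The function $d$ is Lipschitz. It is locally semiconcave in $E$, being locally a minimum of functions with uniformly bounded Hessians. By Alexandrov's theorem it is twice differentiable almost everywhere in $E$. Let $y$ be such a point, and let $a\in A$ realize the minimum. Then $-\nabla d(y)=\nabla\gamma(a-y)$. By \eqref{dual}, the field $z=\nabla h(-\nabla d)$ satisfies
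\begin{equation}\label{zd}
z\in K,\qquad a=y+d(y)z(y),\qquad\ip z{\nabla d}=-1.
\end{equation}

{\bf Step 1. A pointwise inequality.}
We claim that, at $y$,
\begin{equation}\label{pointwise}
H:=-\tr\big(\nabla^2h(-\nabla d)\nabla^2d\big)\ge\frac{n-1}{R-d}.
\end{equation}
Let $q$ be the second order Taylor polynomial of $d$ at $y$ minus $\ep|\cdot-y|^2$, so that $q\le d$ near $y$. For $\sigma\in(0,1)$, set
\[
\psi(x)=q\big(y+\sigma(x-a)\big)-\gamma\big(a-y+(1-\sigma)(x-a)\big).
\]
The two arguments add up to $x$. Hence $\psi\le0$ on $A$ near $a$, by the definition of $d$. Moreover $\psi(a)=0$, $\nabla\psi(a)=\nabla d(y)$ and $a-d(y)z(y)=y\in\Om$. We apply Lemma \ref{lem-visc}, use \eqref{dual}, and let $\ep\to0$:
\[
\sigma^2H+(1-\sigma)^2\frac{n-1}{d}\ge\frac{n-1}R.
\]
The choice $\sigma=1-d(y)/R$ gives \eqref{pointwise}.

{\bf Step 2. An integral inequality.}
We claim that
\begin{equation}\label{weak}
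\int_E\frac{n-1}{R-d}\,\varphi\le-\int_E\ip z{\nabla\varphi}\qquad\text{for all }\varphi\in\mathcal T.
\end{equation}
Assume first that $\varphi$ has compact support in $E$. Let $\Theta=\vartheta\circ h$, where $\vartheta$ is smooth and convex, constant near $0$, and $\vartheta'=1$ on $[\frac12,\infty)$. Then $\Theta$ is smooth and convex, and $\nabla\Theta=\nabla h$ near $\{h=1\}$. Let $d_j$ be mollifications of $d$, and $z_j=\nabla\Theta(-\nabla d_j)$. The fields $z_j$ are bounded, and $z_j\to z$, $\Div z_j\to H$ almost everywhere in $E$. By semiconcavity, $\Div z_j\ge-C$ on the support of $\varphi$. So \eqref{weak} follows from \eqref{pointwise} and Fatou's lemma.

Next let $\varphi$ have compact support in $\overline\Om\setminus A$, and assume $\p\Om\neq\emptyset$. The function $\varrho=\dist(\cdot,\p\Om)$ is concave on $\overline\Om$. By \eqref{zd}, for almost every $y\in E$,
\[
0\le\varrho(a)\le\varrho(y)+d(y)\ip{z}{\nabla\varrho}(y).
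\]
We apply \eqref{weak} to $\varphi\eta_s$, where $\eta_s=\min\{1,(\varrho/s-1)^+\}$. The additional term satisfies
\[
-\int_E\varphi\ip z{\nabla\eta_s}\le\int_{E\cap\{s<\varrho<2s\}}\frac{2\varphi}{d}\to0\qquad\text{as }s\to0,
\]
so \eqref{weak} holds for $\varphi$. Finally, any $\varphi\in\mathcal T$ is Lipschitz and integrable, and hence tends to zero at infinity. The previous case applies to $(\varphi-s)^+$, and we let $s\to0$.

{\bf Step 3. Conclusion.}
On $[0,t]$, let $\theta(s)=(R-s)-(R-t)^n(R-s)^{1-n}$. This function decreases to $\theta(t)=0$, and $\frac{n-1}{R-s}\theta-\theta'=n$. Testing \eqref{weak} with $\theta(d)\varphi_\ep$ and using \eqref{zd}, we get
\[
n\int_E\varphi_\ep\le\int_E\theta(d)\ip z{-\nabla\varphi_\ep}\le\theta(0)\int_\Om h(-\nabla\varphi_\ep).
\]
Now Lemma \ref{lem-cut} gives \eqref{HK}.
\end{proof}

\section{Volume-constraint local minimizers in a convex cone}\label{Sec4}

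From now on $K$ is again an arbitrary convex body. We start with a standard truncation lemma, which is needed for the converse in Theorem \ref{thm-cone}(i).

\begin{lemma}\label{lem-trunc}
Let $0\in\Int K$, let $E\in\cA$ be bounded with $|E|>0$, and put $f=\dist(\cdot,\p^*E\cap\Om)$. Suppose that, for some $\ep>0$, we have $\cF(E)\le\cF(G)$ for all $G\in\cA$ with $|G|=|E|$ and $G\Delta E\subset\{f<2\ep\}$. Then $E$ is a local minimizer.
\end{lemma}

\begin{proof}
Suppose that $|G|=|E|$, $\cF(G)<\cF(E)$, and $|G\Delta E|$ is small. For $0<r<\ep$, put $D_r=(G\Delta E)\cap\{f>r\}$ and $G_r=G\Delta D_r$. By hypothesis $m(r)=|D_r|>0$. Since $E$ is bounded, the dilate of $G_r$ with volume $|E|$ differs from $E$ only in $\{f<2\ep\}$. Hence $\cF(G_r)\ge\cF(E)-Cm(r)$.

On the other hand, let $p(r)=P(G;\Om\cap\{f>r\})$. For almost every $r$,
\[
\cF(G_r)\le\cF(G)-cp(r)+C|m'(r)|,\qquad cm(r)^{\frac{n-1}n}\le P(D_r;\Om)\le p(r)+|m'(r)|.
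\]
As $m$ is small, these inequalities give $-m'\ge cm^{(n-1)/n}$ on $(0,\ep)$. So $|G\Delta E|\ge c\ep^n$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}(i)]
The statement is unchanged if $K$ is translated by a vector of $\V$, so we assume $0\in K$. Let $E$ be a local minimizer. By \eqref{wulff}, $\cF(E)>0$, and we normalize $E$.

For small $\ep>0$, choose a smooth, positively curved convex body $K_\ep$ with $K\subset\Int K_\ep$, and let $\cF_\ep\ge\cF$ be the corresponding functional \eqref{Fh}. We take $K_\ep$ so close to $K$ that $K_\ep\subset K+B_\ep(0)$ and $\cF_\ep(E)\le\cF(E)+\ep^2$.

{\bf Step 1. Approximation by outward minimizing sets.}
Consider the complete metric space of measurable sets $G$ with $E\subset G\subset\Om$ and $|G\setminus E|\le\ep$, with the distance $|G\Delta G'|$. Define $J(G)=\cF_\ep(G)-(n-1)|G|$ if $G\in\cA$, and $J(G)=\infty$ otherwise. The functional $\cF_\ep$ is a relative anisotropic perimeter, so $J$ is lower semicontinuous in view of \eqref{iso}. By \eqref{norm}, $J(E)\le\inf J+C_0\ep^2$, with $C_0$ independent of $\ep$. Ekeland's variational principle \cite{Eke74} gives a set $E_\ep$ in this space with
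\[
J(E_\ep)\le J(E),\qquad|E_\ep\setminus E|\le\ep/2,\qquad J(G)\ge J(E_\ep)-2C_0\ep|G\Delta E_\ep|\quad\text{for all }G.
\]
Thus $E_\ep$ is outward $\lambda_\ep$-minimizing for $\cF_\ep$, where $\lambda_\ep=n-1-2C_0\ep$. Also $\cF_\ep(E_\ep)\le n|E|+o(1)$.

{\bf Step 2. An inscribed Wulff shape.}
Fix $t<1$. Since $(n-1)/\lambda_\ep\to1$, inequality \eqref{HK} fails for $E_\ep$ and $\cF_\ep$ when $\ep$ is small. By Proposition \ref{prop-HK}, there are therefore $t_j\to1$ and $y_j\in\Om$ with
\[
\big|\big((y_j+t_jK)\cap\Om\big)\setminus E\big|\to0.
\]
The set $(y_j+t_jK)\cap\Om$ contains $y_j+t_j(K\cap\Om)$, whose volume is bounded below. Since $|E|<\infty$, the sequence $y_j$ is bounded. Let $y\in\overline\Om$ be a limit point, and put $W_r=(y+rK)\cap\Om$. Then $|W_1\setminus E|=0$.

{\bf Step 3. Second order comparison.}
The sets $W_r$ increase with $r$. Put
\[
v(r)=|W_r|=r^n\big|K\cap r^{-1}(\Om-y)\big|,\qquad m(r)=|W_r\setminus E|.
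\]
By convexity, $v(r)/r^n$ is non-increasing, and it is at least $|K\cap\Om|>0$. Hence $m$ is non-decreasing, locally Lipschitz and unbounded. Let $r_0\ge1$ be its largest zero, and fix $r_1>r_0$ with $m(r_1)<\delta$.

Let $\gamma_\ep$ be the gauge of $K_\ep$, and define $m_\ep$ like $m$, with $K_\ep$ in place of $K$. The field
\[
z(x)=\frac{x-y}{\max\{\gamma_\ep(x-y),1\}}
\]
takes values in $K_\ep$, and $\ip z\oN\ge0$ because $y\in\overline\Om$. Its divergence is $n$ in $y+K_\ep$ and $(n-1)/\gamma_\ep(x-y)$ outside. Apply Lemma \ref{lem-comp}(a) to $\cF_\ep$, with $O=\R^n$ and $S=y+r_1K_\ep$. Together with \eqref{norm} and $\cF\le\cF_\ep$, this gives
\[
n|E|^{\frac1n}\big(|E|+m_\ep(r_1)\big)^{\frac{n-1}n}\le\cF_\ep(E)+nm_\ep(1)+(n-1)\int_1^{r_1}\frac{m_\ep'(r)}{r}\rd r.
\]
As $\ep\to0$, we have $\cF_\ep(E)\to n|E|$ and $m_\ep\to m$ uniformly on $[1,r_1]$. The limit inequality can be written as
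\begin{equation}\label{second}
\int_{r_0}^{r_1}\Big[\Big(1+\frac{m(r)}{|E|}\Big)^{-\frac1n}-\frac1r\Big]m'(r)\rd r\le0.
\end{equation}
On the other hand $v(r_0)\le|E|$, so for $r>r_0$,
\begin{equation}\label{chain}
1+\frac{m(r)}{|E|}\le1+\frac{v(r)-v(r_0)}{|E|}\le\frac{v(r)}{v(r_0)}\le\frac{r^n}{r_0^n}\le r^n.
\end{equation}
Thus the bracket in \eqref{second} is non-negative. Since $m(r_1)>0$, it vanishes at some $r'>r_0$, and there equality holds throughout \eqref{chain}. We conclude that
\[
r_0=1,\qquad v(1)=|E|,\qquad v(r')=(r')^nv(1).
\]
In particular $E=W_1$.

Put $U=\Om-y$. By the last equality, the nested open convex sets $\Int K\cap U$ and $\Int K\cap(r')^{-1}U$ coincide. Let $\xi\in\Int K\cap T_y$. The points $(r')^{-j}\xi$, $j\ge0$, lie in $\Int K$, and they lie in $U$ for large $j$. Whenever one of them lies in $U$, so does its multiple by $r'$. Descending induction on $j$ gives $\xi,r'\xi\in U$. This proves \eqref{drop}.

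{\bf Step 4. The converse.}
We may now assume $0\in\Int K$. Let $E$ be as in \eqref{drop}. The domains $\Om$ and $y+T_y$ coincide in $y+r'\Int K$, which is a neighborhood of $\overline E$. For $G\in\cA$ compactly contained in this neighborhood, \eqref{wulff} in the cone $T_y$ gives $\cF(G)\ge n|K\cap T_y|^{1/n}|G|^{(n-1)/n}$, with equality for $G=E$. Hence Lemma \ref{lem-trunc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-half}]
Here $\kk=-\beta e_n$ and $\V=\p\R^n_+$. The bounds on $\beta$ say exactly that $\V$ meets $\Int K$. We have $T_y=\R^n_+$ if $y\in\p\R^n_+$, and $T_y=\R^n$ if $y\in\R^n_+$. So \eqref{drop} gives the two stated families.
\end{proof}

\begin{remark}
By Lemma \ref{lem-trunc}, Theorem \ref{thm-half} also classifies the bounded sets that minimize only against perturbations in a thin neighborhood of their interface, the notion used in \cite{DMMN17}. The same is true in any convex cone when $\V$ meets $\Int K$.
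\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-cone}(ii)]
By \eqref{wulff}, $\cF\ge0$, so sets of zero energy are global minimizers. Conversely, let $E$ be a local minimizer. The sets $Y_\ep=(K+B_\ep(0))\cap\Om$ satisfy $0<|Y_\ep|\to0$ and $\cF(Y_\ep)\le n|Y_\ep|$. Let $Y$ be a dilate of $Y_\ep$ with $|Y\setminus E|=\delta$. By \eqref{scale} and \eqref{submod},
\[
\cF(E)(1+\delta/|E|)^{\frac{n-1}n}\le\cF(E\cup Y)\le\cF(E)+\cF(Y)\le\cF(E)+n|Y_\ep|^{\frac1n}(|E|+\delta)^{\frac{n-1}n}.
\]
Letting $\ep\to0$, we get $\cF(E)=0$.
\end{proof}

\begin{remark}\label{rem-flat}
For $\xi\in K\cap\overline\Om$, the divergence theorem gives
\[
\cF(E)=\int_{\p^*E\cap\Om}\big(h(\nu_E)-\ip\xi{\nu_E}\big)+\int_{\p^*E\cap\p\Om}|\ip\xi\oN|.
\]
So $\cF(E)=0$ means that $\nu_E$ lies in the normal cone of $K$ at $\xi$ and that $\xi$ is tangent to the wetted part of the wall. If $\p K$ is of class $C^1$, then $\nu_E$ is constant in $\Om$, and $E$ is cut from $\Om$ by a hyperplane.
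\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-cone}(iii)]
{\bf Case 1. Every ray of $\Om$ meets $-K$.}
The function $\psi(x)=\max\{t:x\in-tK\}$ is concave, one-homogeneous and comparable to $|x|$ on $\Om$, and $tZ=\Om\cap\{\psi<t\}$. The field $z=-x/\psi$ takes values in $K$ and is locally Lipschitz in $\Om$, with $\Div z=-(n-1)/\psi$. We claim that
\begin{equation}\label{calib}
\cF(G)=\cG_z(G)-(n-1)\int_G\frac1\psi,\qquad G\in\cA.
\end{equation}
Indeed, apply the divergence theorem to $\eta_1(x/|x|)\eta_2(|x|)z$, where the cut-off functions have compact support in $\Om\cap\p B_1(0)$ and in $(0,\infty)$, and increase to $1$. The gradient of the first factor is orthogonal to $z$. The contribution of $\eta_2'$ tends to zero, since $z$ is bounded, $n\ge2$ and $|G|<\infty$.

At $x\in\Om\cap\p^*(tZ)$, the outer normal $\nu$ is an inner normal of the convex set $\bigcup_{s\ge t}(-sK)$. Hence $\ip{-t\xi-x}{\nu}\ge0$ for all $\xi\in K$, that is, $h(\nu)=\ip z\nu$. So $\cG_z(tZ)=0$. By \eqref{calib}, $tZ$ has negative energy and is a global minimizer under volume constraint.

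Now let $|E|=|rZ|$ and $|E\Delta rZ|>0$. For small $\ep>0$, there are $t<r<T$ with $|tZ\setminus E|=|E\setminus TZ|=\ep$. The set $G=(E\cap TZ)\cup tZ$ satisfies $|G|=|E|$ and $|G\Delta E|=2\ep$. By \eqref{Gz} and \eqref{calib},
\[
\cF(G)\le\cF(E)-(n-1)\ep\,(1/t-1/T)<\cF(E).
\]
So $E$ is not a local minimizer.

{\bf Case 2. The ray through some $e\in\Om$ misses $-K$.}
Separating $K$ strictly from $\overline\Om$ and from the closed ray through $-e$, we find $w_0,w_1$ with $h(w_i)<0$, $\ip{w_0}{\cdot}\ge0$ on $\Om$ and $\ip{w_1}e\le0$. On the segment between them there is a vector $w$ such that the minimum of $\ip w\cdot$ over $\overline\Om\cap\p B_1(0)$ is zero. Then $h(w)<0$, and the open convex set $\Om\cap\{\ip wx<1\}$ is unbounded, hence of infinite volume.

Let $g(x)=\ip wx+|x|/R$ and $Y_R=\Om\cap\{g<1\}$. These sets are bounded and convex, and $|Y_R|\to\infty$ as $R\to\infty$. For large $R$, we have $h(\nabla g)\le-c=-c\ip x{\nabla g}$ on $\{g=1\}$, and thus $\cF(Y_R)\le-cn|Y_R|$.

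Suppose that $E$ is a local minimizer, and let $Y$ be the dilate of $Y_R$ with volume $\delta$. Then $\cF(Y)\to-\infty$ as $R\to\infty$. Intersecting with a convex set does not increase the perimeter, so \eqref{submod} gives
\[
\cF(E\cup Y)\le\cF(E)+\cF(Y)+CP(E)\to-\infty.
\]
This contradicts \eqref{scale}.
\end{proof}

\section{Local minimizers in a wedge with arbitrary contact angles}\label{Sec5}

In this section we prove Theorem \ref{thm-wedge}. We may assume $\Om=\Om'\times\R$ and $\ip\kk{e_n}=0$. We write $x=(x',x_n)$ and call the direction $e_n$ vertical. The weight $h(\nu)=1+\ip\kk\nu$ may now change sign, and its role will be taken over by $x_n\nu_n$.

Let $E$ be a local minimizer and $\nu=\nu_E$. The image of $E$ under $x\mapsto(x',sx_n)$ has volume $s|E|$ and energy $\int_{\p^*E\cap\Om}h(s\nu',\nu_n)$. Differentiating at $s=1$ in \eqref{scale}, we get
\begin{equation}\label{stretch}
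\cF(E)=n\int_{\p^*E\cap\Om}\nu_n^2.
\end{equation}
This is positive, as otherwise $\chi_E$ would not depend on $x_n$. By Theorem \ref{thm-cone}(ii) and (iii), $K$ meets $\Om$. Hence $\cF(G)\ge c|G|^{(n-1)/n}$ on $\cA$, by \eqref{wulff}. We normalize $E$.

Let $S\subset\overline\Om$ be the essential support of $\chi_E$. Fix $a\in S$ and put $m(r)=|E\cap B_r(a)|$. For almost every $r$,
\[
\cF(E\cap B_r(a))+\cF(E\setminus B_r(a))=\cF(E)+2m'(r).
\]
With \eqref{norm}, this gives $cm^{(n-1)/n}\le2m'+Cm$ for small $r$, and therefore
\begin{equation}\label{density2}
|E\cap B_r(a)|\ge cr^n\qquad\text{for all }a\in S,\ 0<r<r_0.
\end{equation}
In particular $S$ is compact and $|S\Delta E|=0$.

Perturbations compactly supported in $\Om$ change $\cF$ and $P(\cdot\,;\Om)$ by the same amount. By \eqref{norm}, the regularity results of Section \ref{Sec-known} apply, and the principal curvatures of $\reg M$ satisfy $\sum_i\kappa_i=n-1$.

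\begin{lemma}\label{lem-sym}
The hypersurface $\reg M$ is connected. After a vertical translation, every non-empty vertical section of $S$ is an interval centered on $\{x_n=0\}$, and $x_n\nu_n\ge0$ on $\reg M$.
\end{lemma}

\begin{proof}
{\bf Step 1. Indecomposability.}
Suppose that $E$ is the disjoint union of $E_1,E_2\in\cA$, both of positive volume, with $\cF(E)=\cF(E_1)+\cF(E_2)$. Let $E_1(s)$ and $E_2(s)$ be their dilates with volumes $|E_1|+s$ and $|E_2|-s$. Then $\omega=|E_1(s)\cap E_2(s)|\to0$ as $s\to0$. By \eqref{submod} and \eqref{norm}, for small $|s|$,
\[
\cF(E_1(s))+\cF(E_2(s))\ge\cF(E)-C\omega+c\omega^{\frac{n-1}n}\ge\cF(E).
\]
The left side is strictly concave in $s$ and equals $\cF(E)$ at $s=0$. So no such decomposition exists.

{\bf Step 2. Local symmetry.}
Call $x'\in\Om'$, and the vertical line over it, \emph{good} if this line avoids $\sing M$ and is transversal to $\reg M$. The good points form an open set, which has full measure by Sard's theorem. Let $O$ be a small ball whose closure consists of good points. Over a neighborhood of $\overline O$, the set $E$ is a finite union of layers $\{|x_n-c_i(x')|<v_i(x')\}$ with disjoint closures. We claim that each $c_i$ is constant on $O$.

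For small $t$, the continuous symmetrization replaces $c_i$ by $e^{-t}c_i$. Hence
\[
P(E^t;O\times\R)=\sum_i\int_O\Big(\sqrt{1+|\nabla v_i+e^{-t}\nabla c_i|^2}+\sqrt{1+|\nabla v_i-e^{-t}\nabla c_i|^2}\Big).
\]
If some $c_i$ is not constant, this is strictly decreasing in $t$, by strict convexity. The perimeter of $E\setminus(O\times\R)$ does not increase under symmetrization, and its part on $\p O\times\R$ is unchanged. Thus $P(E^t)<P(E)$ for small $t>0$.

For $G\in\cA$, we have $\cF(G)-P(G)=-\int_{\p^*G\cap\p\Om}(1+\beta)$. This depends only on the length $\ell(x')$ of the vertical sections of $G$. Indeed, $\beta$ and $\oN$ depend only on $x'$, and the vertical projection of the area measure of $\p^*G\cap\p\Om$ is the restriction of $-\ip{\oN}{D\ell}$ to $\p\Om'$. So $\cF(E^t)<\cF(E)$, which contradicts local minimality and proves the claim.

{\bf Step 3. Global symmetry.}
Let $M_i$ be the components of $\reg M$. Each $M_i$ bounds a bounded open set $U_i$ in $\Om$. To see this, note that the measure $\nu\,\cH^{n-1}|_{M_i}$ is curl-free in $\Om$, by Stokes' theorem and a cut-off around $\sing M$ as in \cite[Lemma 3.1]{XZ21}. It is therefore the gradient of a function that is locally constant off $\overline{M_i}$ and jumps by one across $M_i$. Since $M_i$ is connected and borders on every component of $\Om\setminus\overline{M_i}$, this function takes two values. One of them is its value near infinity, and $U_i$ is the set where it takes the other. Call $M_i$ \emph{positive} if $\nu$ points out of $U_i$, and \emph{negative} otherwise.

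Consider a maximal interval of $E$ on a good line, with endpoints on $M_i$ and $M_j$. Let $\sigma$ be the reflection in the horizontal hyperplane through its midpoint. By Step 2, $\sigma$ maps an open piece of $M_i$ into $M_j$ and respects $\nu$. The set $M_i\setminus\sigma(\sing M)$ is connected, because $\cH^{n-2}(\sing M)=0$. By analytic continuation, $\sigma$ maps all of it into $M_j$, and the same holds with $i$ and $j$ exchanged. Hence $\sigma(U_i)=U_j$, and $M_i$, $M_j$ have the same sign.

Suppose there is a negative component, and take a good line that meets it. Consider the highest point of this line that lies on a negative component. There $\nu$ points downwards, so the point is the lower endpoint of an interval of $E$. The upper endpoint then also lies on a negative component, which is absurd.

So all components are positive, and $\chi_E=\sum_i\chi_{U_i}$ on every good line. By Step 1 there is only one component. Consequently $\sigma(E)=E$ for every reflection $\sigma$ as above. Since $E$ is bounded, all these reflections coincide, and we may assume that their hyperplane is $\{x_n=0\}$. This proves the assertions on good lines, and they follow everywhere by density.
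\end{proof}

The following lemma replaces boundary regularity.

\begin{lemma}\label{lem-young}
Let $a\in S\cap\p\Om$, and let $w$ be a unit vector. Suppose that $B_t(a+tw)\cap S=\emptyset$ and $a+s(\kk+w)\in\Om$ for some $s,t>0$. Then $w$ is the outer normal of a supporting hyperplane of $\Om$ at $a$.
\end{lemma}

\begin{proof}
Let $e$ be the inner unit normal of a supporting hyperplane at $a$. Then $\ip ex\ge0$ on $\Om$ and $\ip ea=0$. If $w=e$, then $S$ has density zero at $a$, contrary to \eqref{density2}. Suppose $w\ne\pm e$, and set
\[
\psi(x)=t-|x-a-tw|-\ep\ip ex+\Lambda\ip ex^2-|x-a|^2,\qquad z=\kk+\frac{\nabla\psi}{|\nabla\psi|}.
\]
Then $\psi(a)=0$ and $\nabla\psi(a)=w-\ep e$. Fix $\ep>0$ so small that $a+sz(a)\in\Om$. Since $e$ is not parallel to $\nabla\psi(a)$, we can then fix $\Lambda$ so large that $\Div z(a)>n$.

On the closure of a small ball $O$ centered at $a$, we have $\psi<0$ on $S\setminus\{a\}$, $\Div z>n$, and $\ip z\oN<0$ on $\p\Om$. For small $\tau>0$, the set $D=O\cap E\cap\{\psi>-\tau\}$ is compactly contained in $O$ and has small positive volume. Since $\cG_z(\{\psi\le-\tau\})=0$, Lemma \ref{lem-comp}(b) gives $\cF(E\setminus D)\le\cF(E)-n|D|$. This contradicts \eqref{norm}. Hence $w=-e$.
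\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wedge}]
Let $u_t(x)=\dist(x-t\kk,S)-t$. We estimate the volume of the parallel set $G_t=\Om\cap\{u_t<0\}$ from both sides, for small $t>0$.

{\bf Step 1. The lower bound.}
The sets $G_{t,\tau}=\Om\cap\{u_t<\tau\}$ contain $(E+t\kk)\cap\Om$ and lie in a small neighborhood of $S$. So they converge to $E$ in $L^1$ as $t,\tau\searrow0$. Put
\[
V_\ep(t)=\frac1\ep\int_0^\ep|G_{t,\tau}|\rd\tau=\int_\Om\min\{1,(1-u_t/\ep)^+\}.
\]
This is a Lipschitz function of $t$. Almost everywhere on $\{u_t>0\}$, we have $|\nabla u_t|=1$ and $-\p_tu_t=h(\nabla u_t)$. By the coarea formula and \eqref{norm}, for small $\ep$ and almost every small $t$,
\[
V_\ep'(t)=\frac1\ep\int_{\Om\cap\{0<u_t<\ep\}}h(\nabla u_t)=\frac1\ep\int_0^\ep\cF(G_{t,\tau})\rd\tau\ge n|E|^{\frac1n}|G_t|^{\frac{n-1}n}.
\]
We integrate and let $\ep\to0$, noting that $V_\ep(0)\ge|E|$ and $|\{u_t=0\}|=0$ for $t>0$. This gives $|G_t|\ge|E|+n|E|^{1/n}\int_0^t|G_s|^{(n-1)/n}\rd s$, and hence
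\begin{equation}\label{lower}
|G_t|\ge(1+t)^n|E|.
\end{equation}

{\bf Step 2. The upper bound.}
By Lemma \ref{lem-sym}, every non-empty vertical section of $G_t$ is an interval centered on $\{x_n=0\}$. An endpoint $p$ of such an interval has the form $p=a+t(\kk+w)\in\Om$, where $a\in S$, $|w|=1$ and $B_t(a+tw)\cap S=\emptyset$.

If $a\in\p\Om$, Lemma \ref{lem-young} gives $\dist(p-t\kk,\Om)=t$. This confines $p'$ to a null subset of $\Om'$. If $a\in\Om$, then $a\in\reg M$, $w=\nu(a)$, and $a$ belongs to
\[
\Sigma_t=\{x\in\reg M:1+t\kappa_i(x)\ge0\text{ for all }i\}.
\]
On $\Sigma_t$, the map $x\mapsto(x+t\kk+t\nu)'$ has Jacobian $|\nu_n|\prod_i(1+t\kappa_i)$. The length of a section of $G_t$ is the sum of $|p_n|$ over its two endpoints. We use the area formula, then $x_n\nu_n\ge0$ and the arithmetic-geometric mean inequality:
\begin{align*}
|G_t|&\le\int_{\Sigma_t}|x_n+t\nu_n|\,|\nu_n|\prod_{i=1}^{n-1}(1+t\kappa_i)\\
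&\le(1+t)^{n-1}\int_{\reg M}\big(x_n\nu_n+t\nu_n^2\big)=(1+t)^n|E|.
\end{align*}
The last equality follows from the divergence theorem for $x_ne_n$ and from \eqref{stretch}.

{\bf Step 3. Conclusion.}
By \eqref{lower}, equality holds above. So all $\kappa_i$ equal $1$ on the non-empty open set $\{\nu_n\ne0\}$. Since $\reg M$ is connected and analytic, it lies in the boundary of a unit ball $B=B_1(y+\kk)$, and $\nu$ points out of $B$. The function $\chi_E$ is locally constant in $\Om\setminus\p B$. It equals $1$ on the convex set $B\cap\Om$. It vanishes on $\Om\setminus\overline B$, because every point there lies on a vertical half-line that misses $\overline B$. Thus $E=B\cap\Om$.

It remains to check Young's law. On $M$ we have $h(\nu)=\ip{x-y}\nu$, so
\[
n|E|=\cF(E)=n|E|+\int_{B\cap\p\Om}\ip y\oN.
\]
Let $x\in B\cap\p\Om$ be a point with a unique supporting hyperplane, and let $a\in\p B$ lie vertically above it. Then $\Om$ has the same unique supporting hyperplane at $a$. The outer normal $w=a-y-\kk$ of $B$ at $a$ is not horizontal, so $w\neq\oN$. By Lemma \ref{lem-young}, $a+s(a-y)\notin\Om$ for all $s>0$. This means $\ip{a-y}\oN\ge0$, that is, $\ip y\oN\le0$. Since the integral above vanishes, $\ip y\oN=0$ almost everywhere on $B\cap\p\Om$. Undoing the normalization, we obtain the theorem.
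\end{proof}

\end{document}
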